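\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{open}[equation]{Open Problem}
\newtheorem{claim}{Claim}

\title{\bf Product Structure without the\\ Graph Minor Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Norin and Wood proved that each odd-$K_t$-minor-free graph is a subgraph of the strong product of two graphs whose treewidth is bounded in terms of $t$. Their proof rests on a low-treewidth colouring theorem, and through it on the Graph Minor Structure Theorem. We give a short proof of the product theorem, and of the 2-colouring theorem behind it, that uses no surfaces, vortices or flat walls. Apart from classical facts, the only inputs are the Grid Minor Theorem and a packing-covering theorem for odd paths.
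\end{abstract}

\section{Introduction}
\label{Intro}

This paper gives a direct proof of a product structure theorem for graphs with an excluded odd minor. The \defn{strong product} $H_1\boxtimes H_2$ has vertex-set $V(H_1)\times V(H_2)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A graph is \defn{contained} in another if it is isomorphic to a subgraph of it. Other definitions are in Section~\ref{Basics}. Our subject is the following theorem of Liu, Norin and Wood.

\begin{thm}[\cite{LNW}]
\label{Product}
For each $t$ there is an integer $c$ such that every odd-$K_t$-minor-free graph is contained in $H_1\boxtimes H_2$ for some graphs $H_1,H_2$ of treewidth at most $c$.
\end{thm}

The theorem applies in particular to $K_t$-minor-free graphs.

\subsection{Low-Treewidth Colourings}

Liu, Norin and Wood deduce Theorem~\ref{Product} from the next result. It is due to DeVos et al.~\cite{DeVos} for minors, and to Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK} for odd minors.

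\begin{thm}[\cite{DeVos,DHK}]
\label{Colouring}
For each $t$ there is an integer $c$ such that the vertices of every odd-$K_t$-minor-free graph can be coloured red and blue so that each colour class induces a subgraph of treewidth at most $c$.
\end{thm}

The deduction takes a few lines (see Section~\ref{Products}), so all of the difficulty lies in Theorem~\ref{Colouring}. To our knowledge, every earlier proof of either theorem, including the one in~\cite{DJMMUW} for minors, depends on the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS16}. Even the modern proofs of the structure theorem~\cite{KTW,GSW} are very long.

We prove Theorem~\ref{Colouring}, and hence Theorem~\ref{Product}, in full and without the structure theorem. The two results that we quote are stated in Section~\ref{Tools}. Both have elementary proofs of a few pages, and only the first is needed for $K_t$-minor-free graphs. The gain is in simplicity, and we do not claim better constants.

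\subsection{The Method}

We split the graph along small separators until we meet a highly connected set $X$, and try to colour $X$ by the parity of breadth-first layers. A layer of large treewidth contains a grid. The search tree above the grid attaches to it through a comb or a star. A comb gives a large complete minor. The centre of a star behaves like an apex vertex, so we delete it and search again. Two ideas make this work.
\begin{itemize}
\item Each search starts from all the grids found so far. The grids are then disjoint, and many disjoint grids with distinct apex vertices force a large complete minor. So the process stops after a bounded number of rounds.
\item The recursion supplies, in each part cut off from $X$, a red connected set adjacent to the whole boundary of that part. The starting set of a search can use these red sets, and so the first blue layer cannot cross it.
\end{itemize}
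If a large complete minor does appear, then the graph is almost bipartite around it, and this case is easy to colour.

Several ingredients are borrowed. Colouring by layers goes back to Baker~\cite{Baker} and Eppstein~\cite{Eppstein}, and our use of subsquares of a grid follows Demaine and Hajiaghayi~\cite{DH}. The closest earlier argument is that of Hickingbotham~\cite{Hick}, who bounds the treewidth of layers in bounded-degree graphs by finding a grid with many jumps. Bounded degree rules out stars, which are the main obstacle here. Grohe~\cite{Grohe} obtained a local picture like ours from the structure theorem. Dvo\v{r}\'ak~\cite{Dvorak} avoided the structure theorem for the related property of fractional treewidth-fragility. Other sources are credited where they are used.

Section~\ref{Basics} collects definitions and tools. Section~\ref{Minors} gives two ways to find a complete minor. Section~\ref{Layers} colours a highly connected set, and Section~\ref{Odd} deals with parity. Section~\ref{Upper} assembles the proof.

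\section{Basics}
\label{Basics}

\subsection{Definitions}

Graphs are finite and simple. We follow~\cite{Diestel} for standard notions, including tree-decompositions and the treewidth $\tw(G)$. A set of vertices is \defn{connected} if it is non-empty and induces a connected subgraph. We often identify paths, components and models with their vertex-sets. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbour in $Y$; these are the \defn{neighbours} of $Y$. For $X\subseteq V(G)$, the \defn{torso} $G\langle X\rangle$ is obtained from $G[X]$ by making $N(D)$ a clique for each component $D$ of $G-X$.

A \defn{model} of $H$ in $G$ consists of disjoint connected \defn{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ have branch sets joined by an edge. It is \defn{$X$-rooted} if every branch set meets $X$. A $K_t$-model is \defn{odd} if one can choose a spanning tree in each branch set, a \defn{connecting edge} between each two branch sets, and a 2-colouring in which tree edges are bichromatic and connecting edges are monochromatic. A graph with no odd $K_t$-model is \defn{odd-$K_t$-minor-free}.

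A \defn{separation} is a pair $(P,Q)$ with $P\cup Q=V(G)$ and no edge between $P\setminus Q$ and $Q\setminus P$. Its \defn{order} is $|P\cap Q|$. A set $X$ is \defn{$k$-robust} if, for every separation $(P,Q)$ of order $\ell<k$, one of $P$ and $Q$ contains at most $2\ell$ vertices of $X$. By Menger's Theorem, if $X$ is $k$-robust and $q\leq k$, then
\begin{equation}
\label{Linked}
\text{any two subsets of $X$ of size at least $2q$ are joined by $q$ disjoint paths.}
\end{equation}

An \defn{$n$-grid} is a model of the grid with rows $1,\dots,n$ and columns $-n,\dots,n$. Its \defn{rows} and \defn{columns} are the corresponding unions of branch sets, so they are connected. The branch sets in column $0$ are its \defn{middle sets}. A \defn{hub} is a vertex outside the grid with a neighbour in every middle set. A \defn{band} is a set of consecutive rows. If $n\geq(d+1)q$, then any $d$ rows are avoided by some band of $q$ rows, and this band yields a $q$-grid once the outer columns are discarded. Alternatively, given any $q$ rows, we can merge consecutive rows to obtain a $q$-grid whose middle sets contain those of the given rows.

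\subsection{Tools}
\label{Tools}

We use the theorems of Menger, Ramsey and Erd\H{o}s--Szekeres. We also use that every clique lies in a bag of any tree-decomposition, and that the $q\times q$ grid has treewidth at least $q$ for $q\geq2$. Beyond this, we need two results. A short proof of the first is given in~\cite{DJGT}.

\begin{thm}[Grid Minor Theorem~\cite{RS5}]
\label{Grid}
For each $n$, every graph of sufficiently large treewidth has a model of the $n\times n$ grid.
\end{thm}

\begin{thm}[\cite{GGRSV}]
\label{OddPaths}
For every graph $G$, set $W\subseteq V(G)$ and integer $\ell\geq1$, either there are $\ell$ disjoint paths of odd length with both ends in $W$, or some set of at most $2\ell-2$ vertices meets every such path.
\end{thm}

\section{Finding Complete Minors}
\label{Minors}

This section builds a $K_m$-model from a grid with a comb, and from many grids with hubs. Fix $m\geq2$.

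\subsection{Combs}

The first lemma is a variant of the well-known fact that a grid with many jumps has a large complete minor~\cite{RS13}.

\begin{lem}
\label{Comb}
Let $\Gamma$ be an $n$-grid and let $P$ be a path disjoint from $\Gamma$. Suppose that $m^4$ disjoint paths join $P$ to distinct middle sets, each meeting $P\cup\Gamma$ only in its ends. Then there is a $K_m$-model in which every branch set has at least two vertices.
\end{lem}

\begin{proof}
Order the paths along $P$. By the Erd\H{o}s--Szekeres Theorem, $m^2$ of them reach their rows in monotone order. Cut $P$ into $m$ subpaths, each containing the ends of $m$ of these paths. Add to each subpath its $m$ paths, without their ends in $\Gamma$. We obtain disjoint connected sets $T_1,\dots,T_m$ outside $\Gamma$, and sets $I_1,\dots,I_m$ of $m$ rows each, such that $T_s$ has a neighbour in the middle set of every row in $I_s$. We may assume that all rows of $I_s$ precede all rows of $I_{s+1}$.

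For $1\leq s<m$ and $1\leq r\leq m$, join the middle set of the $r$-th last row of $I_s$ to that of the $r$-th row of $I_{s+1}$ as follows. Go along the former row to column $(-1)^sr$, then along this column, and then back along the latter row. For fixed $s$ these routes are nested, and consecutive values of $s$ use opposite sides of the grid. So the routes combine into $m$ disjoint connected sets $W_1,\dots,W_m$, each containing a middle set from every $I_s$. The sets $T_s\cup W_s$ form the model.
\end{proof}

\subsection{Hubs}

The next proof shortens paths until they meet few branch sets. Arguments of this kind are standard for rooted minors~\cite{RS13,MSW}.

\begin{lem}
\label{Hubs}
There is an integer $k\geq m^4$, depending only on $m$, with the following property. Let $X$ be a $k$-robust set in a graph $G$. If $G$ has $m$ disjoint $X$-rooted $k$-grids with distinct hubs $a_1,\dots,a_m$, then $G$ has an $X$-rooted $K_m$-model.
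\end{lem}

\begin{proof}
Let $n_m:=m$, let $n_j:=5mn_{j+1}^2$ for $j<m$, and let $k:=(m+1)n_1$. Let $A:=\{a_1,\dots,a_m\}$. An \defn{$n$-half-grid} is defined like an $n$-grid, but with columns $0,\dots,n$ only. We show for $j=1,\dots,m$ that, for some $J\subseteq\{1,\dots,m\}$ of size $j$, the graph $G-A$ contains the following disjoint $X$-rooted models:
\begin{itemize}
\item an $n_j$-half-grid $\Gamma$ for which every $a_i$ with $i\in J$ is a hub, and
\item for each $i\notin J$, an $n_j$-grid $\Gamma_i$ with hub $a_i$.
\end{itemize}
The case $j=m$ proves the lemma, by adding $a_s$ to the $s$-th middle set of $\Gamma$ for each $s$. For $j=1$, restrict each given grid to a band of $n_1$ rows avoiding $A$, and discard the negative columns of the first grid.

Assume the statement for some $j<m$. Let $q:=n_{j+1}$ and $p:=2mq$. Then $k\geq n_j\geq\max\{2(p+m),(2p+1)q\}$. Choose a vertex of $X$ in each row of each model. By \eqref{Linked}, $p+m$ disjoint paths join the vertices chosen in $\Gamma$ to the others. So $G-A$ has $p$ disjoint paths that start in distinct rows of $\Gamma$ and end in distinct rows of the grids $\Gamma_i$. Choose such paths with minimum total length. Every row that they meet contains an end of one of them, since otherwise a path could be cut short at that row. Thus they meet at most $2p$ rows. In each model, fix a band of $q$ rows avoiding the paths. Keep $2q$ of the paths that end in the same grid $\Gamma_i$.

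Let $Y$ and $Y'$ be the families of middle sets in the bands of $\Gamma$ and $\Gamma_i$ respectively. Let $\Gamma^+$ be the part of the band of $\Gamma_i$ in positive columns. Take the subgraph induced by the $2q$ paths, $\Gamma$ and $\Gamma_i\setminus\Gamma^+$, and contract each member of $Y\cup Y'$ to a vertex. Call the result $H$. Any set $Z$ of fewer than $q$ vertices of $H$ misses:
\begin{itemize}
\item one of the $2q$ paths together with the two rows containing its ends, since each vertex lies in at most two of these unions;
\item a positive column of $\Gamma$, and a row in its band; and
\item a negative column of $\Gamma_i$, and what remains of a row in its band.
\end{itemize}
These sets together connect $Y$ to $Y'$ in $H-Z$. By Menger's Theorem, $H$ has $q$ disjoint paths from $Y$ to $Y'$. Undo the contractions. The paths become disjoint connected sets, each containing one member of $Y$ and one of $Y'$. Use them as the middle sets of a new $q$-half-grid, whose columns $1,\dots,q$ are taken from $\Gamma^+$. Every $a_h$ with $h\in J\cup\{i\}$ is a hub for it. It avoids the bands of the other grids, which give the remaining $q$-grids.
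\end{proof}

\section{Colouring a Robust Set}
\label{Layers}

This section contains the layering argument. Fix $m\geq2$, and let $k$ be given by Lemma~\ref{Hubs}.

\subsection{Frames}

Suppose that a connected set $D$ is coloured red and blue. A \defn{connector} for $D$ is a red connected subset of $D$ containing a neighbour of every vertex in $N(D)$. A \defn{frame} consists of a connected graph $G$, a set $X\subseteq V(G)$, and a red--blue colouring of $G-X$, such that each component of $G-X$ has at most $2k$ neighbours and has a specified connector.

Given a frame, define a minor $M$ of $G$ as follows. Contract each connector to a vertex, and let $R$ be the set of these vertices. Contract each component of the blue subgraph of $G-X$ to a vertex, and let $B$ be the set of these vertices. Delete all other vertices outside $X$, and all edges with no end in $X$. Thus $R\cup B$ is an independent set of vertices of degree at most $2k$. Let $G^*:=M[X\cup R]$. This is also the graph obtained from $G$ by contracting each component of $G-X$, so it is connected.

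For $U\subseteq X$, let $\tau(U)$ be the treewidth of the subgraph of $G\langle X\rangle$ induced by $U$. Then
\begin{equation}
\label{Torso}
\tw(M[U\cup R\cup B])\leq\tau(U)+1\leq 2k\big(\tw(M[U\cup R])+1\big).
\end{equation}
The first inequality holds because the neighbours of a vertex in $R\cup B$ form a clique of the torso. For the second, replace each vertex of $R$, in every bag, by its neighbours in $U$.

A colouring of $X$ with red class $X_r$ and blue class $X_b$ is \defn{$w$-good} if $M[X_r\cup R]$ and $M[X_b\cup B]$ have treewidth at most $w$. A set $\Sigma\subseteq X\cup R$ is \defn{$p$-simple} if $\tau(\Sigma\cap X)\leq p$ and $\Sigma$ is the union of at most $p$ paths of $G^*$, not necessarily disjoint.

\subsection{Layering from Grids}

\begin{lem}
\label{Local}
For each $p_0$ there is an integer $w_0$, depending only on $p_0$ and $m$, with the following property. Consider a frame in which $X$ is $k$-robust and $G$ has no $X$-rooted $K_m$-model. For every non-empty $p_0$-simple set $\Sigma_0$, there is a $w_0$-good colouring of $X$ in which $\Sigma_0\cap X$ is red.
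\end{lem}

\begin{proof}
A connected set of at least two vertices in $M$ meets $X$. So the hypothesis of Lemma~\ref{Comb} never holds in $M$.

A \defn{$(j,p)$-system} is a $p$-simple set $\Sigma\supseteq\Sigma_0$ that contains $j$ disjoint $X$-rooted $k$-grids of $G^*$, together with distinct hubs for them in $X$. Then $\Sigma_0$ is a $(0,p_0)$-system, and $j<m$ for every system by Lemma~\ref{Hubs}. Hence the lemma follows from at most $m$ applications of the following statement.
\begin{quote}
For each $p$ there exists $p'\geq p$, depending only on $p$ and $m$, such that if $\Sigma$ is a $(j,p)$-system and there is no $(j+1,p')$-system, then $X$ has a $p'$-good colouring in which $\Sigma\cap X$ is red.
\end{quote}
Below, `large' and `bounded' refer to functions of $p$ and $m$. We first choose a large integer $w$, and then take $p'$ large compared with $w$. Let $A$ be the set of $j$ hubs of $\Sigma$, and let $z:=3pm^4$.

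Give length $2$ to the edges of $G^*$ with both ends in $X$, and length $1$ to the other edges. For $v\in V(G^*)\setminus A$, let $d(v)$ be the minimum length of a path in $G^*-A$ from $\Sigma$ to $v$, where paths starting in $R$ are charged one extra unit. Finite values of $d$ are even on $X$ and odd on $R$. Each $v\notin\Sigma$ with $d(v)<\infty$ has a neighbour in $G^*-A$ with a smaller value of $d$. Fix one, and call it the \defn{parent} of $v$. Let
\[L_i:=\{x\in X\setminus A: d(x)=2i\}\qquad\text{for } i\in\{0,1,\dots,\infty\}.\]
Then $L_0=(\Sigma\cap X)\setminus A$. Each edge of $G\langle X\rangle-A$ lies within a layer or joins consecutive layers.

We note that $|L_\infty|<2m$. If $j=0$, then $L_\infty=\emptyset$ since $G^*$ is connected. Otherwise $|\Sigma\cap X|\geq k\geq2m$, and every path of $G$ from $\Sigma\cap X$ to $L_\infty$ meets $A$. Since $|A|<m$, the bound follows from \eqref{Linked}.

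For $1\leq i<\infty$, call $U\subseteq L_i$ \defn{detached} if $U$ has no neighbour in $\Sigma\cap R$, and at most $z$ vertices of $\Sigma\cap X$ are adjacent to $U$ in the torso. For $i\geq2$, the whole of $L_i$ is detached.

\begin{claim}
\label{Detached}
Every detached set $U$ satisfies $\tau(U)<w$.
\end{claim}

\noindent\emph{Proof.}
Suppose that $U\subseteq L_i$ is a counterexample. By deleting vertices, assume that $\tau(U)=w$. Choose $f$ so that every tree with $f$ leaves has a vertex of degree greater than $2k$, or a path through $m^4$ vertices of degree at least $3$. Such an $f$ exists, as is seen by suppressing vertices of degree $2$. Let $n:=pf$.

Let $\widehat U$ consist of $U$ and its neighbours in $R$. It is disjoint from $\Sigma$, and $d$ takes values in $\{2i-1,2i,2i+1\}$ on it. By \eqref{Torso} and Theorem~\ref{Grid}, $G^*[\widehat U]$ has a model of a square grid of side $2(2n+1)^2$. Merge $2\times2$ blocks to make it $X$-rooted, and divide it into subsquares of side $2n+1$. If some subsquare has no vertex with $d=2i-1$, then take an $n$-grid $\Gamma$ inside it. Otherwise, merge each subsquare into a single branch set and take an $n$-grid $\Gamma$ in the result. In both cases $\Gamma$ is $X$-rooted, and each middle set contains a vertex at which $d$ attains its minimum over $\Gamma$.

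From one such vertex in each middle set, follow parents until $\Sigma$ is reached. These $n$ paths meet $\Gamma$ only in their first vertices. Some $f$ of them end on the same path $P$, among the at most $p$ paths that form $\Sigma$. Their union with $P$ is a tree. Let $T$ be its minimal subtree containing their $f$ first vertices. These vertices are the leaves of $T$, and no other vertex of $T$ is in $\Gamma$.

A path of $T$ through $m^4$ vertices of degree at least $3$ would give the configuration in Lemma~\ref{Comb}. So $T$ has a vertex $a$ of degree greater than $2k$, and hence $a\in X$. All but at most two of its neighbours in $T$ have $a$ as their parent. Thus $a\notin A$, and $T-a$ contains $k$ disjoint paths, called \defn{legs}, that follow parents from a leaf to a neighbour of $a$. The legs avoid $\Sigma$, and each has at most one vertex in each layer. Add each leg to the middle set containing its leaf, and merge rows. This gives an $X$-rooted $k$-grid $\Gamma'$ with hub $a$, disjoint from $\Sigma$.

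In each branch set of $\Gamma'$, at most six vertices are needed to witness the required adjacencies and to meet $X$. So we may shrink each branch set to a union of at most five paths. Now $\Sigma':=\Sigma\cup\Gamma'\cup\{a\}$ is the union of a bounded number of paths.

To bound $\tau(\Sigma'\cap X)$, delete $A\cup\{a\}$, the at most $z$ vertices of $\Sigma$ adjacent to $U$ in the torso, and the at most $2k$ leg vertices in $L_1\cup L_{i-1}$. What remains splits into three sets with no torso edges between them: a subset of $\Sigma$, a subset of $U$, and a set of leg vertices in $L_2\cup\dots\cup L_{i-2}$. The last set has at most $k$ vertices in each layer. Therefore
\[\tau(\Sigma'\cap X)\leq\max\{p,w,2k\}+m+z+2k.\]
So $\Sigma'$ is a $(j+1,p')$-system, a contradiction.\hfill$\diamond$

\medskip
The layer $L_1$ need not be detached, and $\tau(L_1)$ may be large. The next claim is where connectors are used: they make $R$ and $B$ available in the same minor.

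\begin{claim}
\label{First}
$M[L_1\cup B]$ has bounded treewidth.
\end{claim}

\noindent\emph{Proof.}
Let $q:=w+2kz+1$ and $n:=zq$. If the treewidth is large, then $M[L_1\cup B]$ has a model of the $n\times3n$ grid by Theorem~\ref{Grid}. Merge the central $n$ columns. This gives an $n$-grid $\Gamma$, disjoint from $\Sigma\cup R$, in which the middle sets of any band of $q$ rows induce a subgraph of treewidth at least $q$.

A \defn{tooth} is a path in $M$ from a middle set to $\Sigma$ that is a single edge, or has one internal vertex and this vertex is in $R\setminus\Sigma$. Take a maximal family of disjoint teeth starting in distinct middle sets, and let $Z$ be the set of their vertices. By Lemma~\ref{Comb}, fewer than $m^4$ of them end on each of the paths that form $\Sigma$. So there are fewer than $pm^4$ of them, and $|Z|\leq z$. Choose a band of $q$ rows in which none of them starts. Let $U'$ be the set of vertices of $X$ in the middle sets of this band. By maximality, every tooth starting in $U'$ meets $Z$, although $U'\cap Z=\emptyset$.

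Obtain $U$ from $U'$ by deleting the neighbours of $Z\cap R$. Then every tooth starting in $U$ ends in $Z\cap X$. Hence $U$ has no neighbour in $\Sigma\cap R$, and its torso neighbours in $\Sigma$ all lie in $Z$. So $U$ is detached. But $\tau(U')\geq q-1$ by \eqref{Torso}, and thus $\tau(U)\geq q-1-2kz=w$. This contradicts Claim~\ref{Detached}.\hfill$\diamond$

\medskip
Colour the odd layers blue. Colour the even layers, $A$ and $L_\infty$ red. Then $\Sigma\cap X$ is red. By Claim~\ref{Detached}, $\tau(X_r)\leq\max\{p,w\}+3m$, so $M[X_r\cup R]$ has bounded treewidth by \eqref{Torso}. Each component of $M[X_b\cup B]$ lies in $M[L_i\cup B]$ for a single odd $i$. Its treewidth is bounded by Claim~\ref{First} if $i=1$, and by Claim~\ref{Detached} and \eqref{Torso} if $i\geq3$. So the colouring is $p'$-good.
\end{proof}

\section{Excluding an Odd Minor}
\label{Odd}

This section handles large complete minors. The lemma is a weak form of a theorem of Geelen et al.~\cite{GGRSV}. We derive it from Theorem~\ref{OddPaths}, following their strategy of using parity-breaking paths.

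\begin{lem}
\label{Bipartite}
For each $t\geq2$ there are integers $m\geq b\geq2$ with the following property. If an odd-$K_t$-minor-free graph $G$ has a $K_m$-model, then there are disjoint sets $A,Y\subseteq V(G)$ such that $|A|<b$, the graph $G[Y]$ is bipartite, $Y$ meets more than $3b$ branch sets, and each component of $G-(A\cup Y)$ has at most one neighbour in $Y$.
\end{lem}

\begin{proof}
Let $q:=\binom t2$, $\ell:=4q$, $b:=2\ell$ and $\mu:=20\ell$. Choose spanning trees and connecting edges for the model, and properly 2-colour each tree. There is no odd $K_t$-model. So by Ramsey's Theorem, for large $m$ there are $\mu$ trees $T_1,\dots,T_\mu$ between which all connecting edges are bichromatic. Let $H$ be the properly coloured graph formed by these trees and edges. In each $T_i$ choose a \defn{centre} $s_i$, so that each component of $T_i-s_i$ is incident with at most half of the $\mu-1$ connecting edges at $T_i$.

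A path of $G$ with ends in $H$ is \defn{breaking} if it is odd and its ends have the same colour, or it is even and its ends have different colours. No path in $H$ is breaking. If a breaking path is cut at vertices of $H$, then one of the pieces is breaking. Theorem~\ref{OddPaths} also holds for breaking paths with ends in a set $W\subseteq V(H)$. To see this, attach a pendant vertex to each vertex of $W$ with the second colour, and use it as the terminal instead.

Suppose that there are $\ell$ disjoint breaking paths between centres. Choose them with as few edges outside the trees as possible. They meet only the $2\ell$ trees containing their ends. Indeed, suppose that they meet another tree $T_j$. Walk in $T_j$ from $s_j$ to the first vertex on one of the paths. This vertex cuts that path in two. Keep a breaking piece, and replace the other piece by the walk. The discarded piece joins two different trees, so the number of edges outside the trees decreases, a contradiction.

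For each of these $2\ell$ trees $T_i$, choose a path $Q_i$ through $s_i$ that consists of a path in $T_i$ and two connecting edges. Do this so that the ends of the paths $Q_i$ lie in $4\ell$ distinct further trees. A greedy choice works by the definition of a centre, since at most $6\ell<(\mu-1)/2$ trees are ever unavailable. Let $W$ be the set of these ends, and let $G'$ be the union of the $\ell$ breaking paths and the paths $Q_i$.

Let $P$ be one of the breaking paths, with ends $s_i$ and $s_j$. Cut $P$ at its vertices in $Q_i\cup Q_j$, and extend a breaking piece along $Q_i\cup Q_j$ to two vertices of $W$. So $P\cup Q_i\cup Q_j$ contains a breaking path with ends in $W$. Each vertex lies in at most two of these $\ell=4q$ subgraphs, so no $2q-2$ vertices meet them all. By Theorem~\ref{OddPaths}, $G'$ has $q$ disjoint breaking paths with ends in $W$.

Take $t$ trees disjoint from $G'$, and assign one of these $q$ paths to each pair of them. Extend each path, through the two trees containing its ends, to a breaking path between its assigned pair. The extended paths have disjoint interiors, which avoid the $t$ trees. Add the interior of each path to the tree at its first end, and extend the proper colouring of that tree. The last edge of each path is then monochromatic. This is an odd $K_t$-model, a contradiction.

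Hence, by Theorem~\ref{OddPaths}, some set $A$ with $|A|<b$ meets every breaking path between centres. At least $\mu/2-b>3b$ centres outside $A$ have the same colour. Add to $G-A$ a new vertex $r$ adjacent to these centres. Every cycle through $r$ is even. In a 2-connected graph with an odd cycle, every vertex lies on an odd cycle by Menger's Theorem. So each block containing $r$ is bipartite. Let $Y$ be the set of vertices other than $r$ in these blocks. The required properties follow from the block structure.
\end{proof}

\section{Upper Bounds}
\label{Upper}

This section completes the proof. Fix $t\geq2$. Let $m$ and $b$ be given by Lemma~\ref{Bipartite}, and let $k$ be given by Lemma~\ref{Hubs}. Note that $k\geq m^4>3b$.

\subsection{Choosing a Bag}

The uncrossing argument below is the one used for lean tree-decompositions~\cite{Thomas,BD}.

\begin{lem}
\label{Bag}
Let $G$ be odd-$K_t$-minor-free. Let $C$ be a connected set and let $S:=N(C)$, where $V(G)=C\cup S$ and $|S|\leq2k$. Then there is a set $X\supsetneq S$ such that each component of $G-X$ has at most $2k$ neighbours, and either:
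\begin{itemize}
\item[\textup{(a)}] $G\langle X\rangle$ can be made bipartite by deleting at most $3k$ vertices, or
\item[\textup{(b)}] $X$ is $k$-robust and $G$ has no $X$-rooted $K_m$-model.
\end{itemize}
\end{lem}

\begin{proof}
If $|S|<2k$, then add any vertex of $C$ to $S$ to obtain (a). So assume that $|S|=2k$. Suppose that some separation $(P,Q)$ of order $\ell<k$ has more than $\ell$ vertices of $S$ on each side. Let $X:=S\cup(P\cap Q)$. Each component of $G-X$ has fewer than $2k$ neighbours. In particular $X\neq S$, and (a) holds. So assume that there is no such separation.

Choose a smallest set $X\supsetneq S$ such that each component of $G-X$ has at most $2k$ neighbours; note that $V(G)$ is a candidate. We show that $X$ is $k$-robust. If not, take a separation $(P,Q)$ of minimum order $\ell<k$ with more than $2\ell$ vertices of $X$ on each side. We may assume that $|S\cap P|\leq\ell$. By Menger's Theorem and the minimality of $\ell$, there are $\ell$ disjoint paths in $G[P]$ from $P\cap Q$ to $X\cap P$. Let
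\[X':=(X\setminus P)\cup(P\cap Q)\cup(S\cap P).\]
Then $S\subseteq X'$ and $|X'|<|X|$. Consider a component $D'$ of $G-X'$. If $D'\subseteq P\setminus Q$, then $|N(D')|\leq2\ell<2k$. Otherwise $D'\subseteq Q\setminus P$, and $D'$ lies in a component $D$ of $G-X$. The neighbours of $D'$ outside $P$ are in $N(D)\setminus P$. Each neighbour of $D'$ in $P$ starts one of the $\ell$ paths, and this path contains a vertex of $N(D)\cap P$. Thus $|N(D')|\leq|N(D)|\leq2k$. Also $X'\neq S$, because $C$ has $2k$ neighbours and meets $X$, and so fits neither case. This contradicts the choice of $X$.

So (b) holds unless $G$ has an $X$-rooted $K_m$-model. In that case, let $A$ and $Y$ be given by Lemma~\ref{Bipartite}. Let $D$ be a component of $G-(A\cup Y)$, so $|N(D)|\leq b$. More than $2b$ branch sets meet $Y$ and avoid $N(D)$. They are disjoint from $D$, and each meets $X$. Since $X$ is $k$-robust, $|S\cap D|\leq|X\cap D|\leq2b$. Let $X'':=A\cup Y\cup S$. Each component of $G-X''$ has at most $3b<2k$ neighbours, and hence $X''\neq S$. At most one of these neighbours is in $Y$, so $G\langle X''\rangle-(A\cup S)$ is a subgraph of $G[Y]$. Thus $X''$ satisfies (a).
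\end{proof}

\subsection{The Induction}

Our connectors are built from shortest paths, like the parts of the partitions in~\cite{HW}.

\begin{lem}
\label{Induction}
There is an integer $c$, depending only on $t$, with the following property. Let $C$ be a connected set in an odd-$K_t$-minor-free graph $G$, and let $S:=N(C)$, where $|S|\leq2k$. Then $C$ has a red--blue colouring with a connector such that, for each colour class $V'$, the graph $G[V'\cup S]$ has a tree-decomposition of width at most $c$ with $S$ in a bag.
\end{lem}

\begin{proof}
Let $w_0$ be given by Lemma~\ref{Local} with $p_0=10k$. Let $w:=\max\{w_0,15k+1\}$ and $c:=2k(w+2)$. We use induction on $|C|$, and may assume that $V(G)=C\cup S$. Let $X$ be given by Lemma~\ref{Bag}. Each component of $G-X$ is a proper subset of $C$, so we can colour it by induction. This gives a frame, and we use the notation of Section~\ref{Layers}.

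The graph $G^*-S$ is connected and contains a neighbour of each vertex in $S$. Fix $x_0\in X\setminus S$. Let $\Sigma_0$ consist of $x_0$ and, for each $s\in S$, a shortest path in $G^*-S$ from $x_0$ to a neighbour of $s$. Here every edge has length $1$. Let $K_i$ be the set of vertices in $\Sigma_0\cap X$ whose distance from $x_0$ in $G^*-S$ is between $i-2$ and $i+2$. Then $|K_i|\leq10k$. If $v\in X\setminus S$ is at distance $i$, then $K_i$ contains all torso neighbours of $v$ in $\Sigma_0$. So $(K_0,K_1,\dots)$ is a path-decomposition of the torso restricted to $\Sigma_0\cap X$, and $\Sigma_0$ is $10k$-simple.

We claim that $X$ has a $w$-good colouring in which $\Sigma_0\cap X$ is red. In case (b), this is Lemma~\ref{Local}. In case (a), partition $X$ into $A,I_1,I_2$, where $|A|\leq3k$ and $I_1,I_2$ are independent in the torso. Colour $I_2\setminus\Sigma_0$ blue and the rest of $X$ red. Then $\tau(X_b)\leq0$. For each $v\in I_1\setminus(\Sigma_0\cup S)$, attach a bag $K_i\cup\{v\}$ to the appropriate $K_i$, and then add $(A\cup S)$ to every bag. This shows that $\tau(X_r)\leq15k$. The claim follows from \eqref{Torso}.

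Now $C$ is coloured; the colours given to $S$ play no role in the conclusion. Expanding the vertices of $\Sigma_0\cap R$ turns $\Sigma_0$ into a connector for $C$.

It remains to glue tree-decompositions. Fix a colour, and let $X_1$ be its class in $X$. For red, a \defn{piece} is the set of all red vertices in a component of $G-X$. For blue, a \defn{piece} is a component of the blue subgraph of $G-X$. Each piece $F$ corresponds to a vertex $v_F$, in $R$ or $B$ respectively, that is adjacent in $M$ to all of $N(F)\cap X$. Take a tree-decomposition of width at most $w$ of $M[X_1\cup R]$ or $M[X_1\cup B]$ respectively. In every bag, replace each $v_F$ by its neighbours in $X_1$, and add $S$. We obtain a tree-decomposition of $G[X_1\cup S]$ of width at most $c$, in which each set $N_F:=N(F)\cap(X_1\cup S)$ lies in a bag. By induction, $G[F\cup N_F]$ has a tree-decomposition of width at most $c$ with $N_F$ in a bag. No edge joins distinct pieces of the fixed colour. So joining these tree-decompositions at the bags containing the sets $N_F$ gives the result.
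\end{proof}

\begin{proof}[Proof of Theorem~\ref{Colouring}]
The case $t=1$ is trivial. For $t\geq2$, apply Lemma~\ref{Induction} to each component of the graph.
\end{proof}

\subsection{Products}
\label{Products}

The last step is the join construction of Liu, Norin and Wood~\cite{LNW}.

\begin{proof}[Proof of Theorem~\ref{Product}]
Let $V_1$ and $V_2$ be the colour classes of $G$ given by Theorem~\ref{Colouring}. Obtain $H_i$ from $G[V_i]$ by adding a vertex $u_i$ adjacent to all of $V_i$. This increases the treewidth by at most $1$. Map each $v\in V_1$ to $(v,u_2)$, and each $v\in V_2$ to $(u_1,v)$. The map is injective and sends edges of $G$ to edges of $H_1\boxtimes H_2$.
\end{proof}

The 3-term product theorem of~\cite{LNW} also becomes independent of the structure theorem. As in~\cite{LNW}, we use an elementary result of Illingworth, Scott and Wood~\cite[Theorem~12]{ISW}: for $t\geq4$ and every tree-decomposition of a $K_t$-minor-free graph $G$, there is a partition of $V(G)$ into subsets of bags such that identifying each part to a vertex gives a graph of treewidth at most $t-2$.

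\begin{cor}[\cite{LNW}]
For each $t\geq4$ there is an integer $c'$ such that every $K_t$-minor-free graph $G$ is contained in $H_1\boxtimes H_2\boxtimes K_{c'}$ for some graphs $H_1,H_2$ of treewidth at most $t-2$.
\end{cor}

\begin{proof}
Let $V_1,V_2$ and $c$ be given by Theorem~\ref{Colouring}. For $i\in\{1,2\}$, add $V_{3-i}$ to every bag of an optimal tree-decomposition of $G[V_i]$. This gives a tree-decomposition of $G$. Apply the above result to it, and let $H_i$ be the quotient. A part of the first partition and a part of the second share at most $c':=2c+2$ vertices. Map each vertex to its two parts and to its position in their intersection.
\end{proof}

Our layers have bounded treewidth, but we do not obtain one tree-decomposition whose bags meet every layer in few vertices. For this reason we have not reproved the results of~\cite{LNW} on directed products, or on orthogonal tree- and path-decompositions. The first of these suggests the following question.

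\begin{open}
Can one show without the Graph Minor Structure Theorem that every $K_t$-minor-free graph is contained in the strong product of two digraphs of bounded indegree and bounded treewidth?
\end{open}

\begin{thebibliography}{99}
\small

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41:153--180, 1994.

\bibitem{BD} P.~Bellenbaum and R.~Diestel. Two short proofs concerning tree-decompositions. \emph{Combin. Probab. Comput.}, 11:541--547, 2002.

\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Diameter and treewidth in minor-closed graph families, revisited. \emph{Algorithmica}, 40:211--215, 2004.

\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Decomposition, approximation, and coloring of odd-minor-free graphs. In \emph{Proc. SODA 2010}, pp. 329--344.

\bibitem{DeVos} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. \emph{J. Combin. Theory Ser. B}, 91:25--41, 2004.

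\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edn.

\bibitem{DJGT} R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen. Highly connected sets and the excluded grid theorem. \emph{J. Combin. Theory Ser. B}, 75:61--73, 1999.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):\#22, 2020.

\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. Baker game and polynomial-time approximation schemes. 2019, arXiv:1901.01797.

\bibitem{Eppstein} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica}, 27:275--291, 2000.

\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 99:20--29, 2009.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. 2025, arXiv:2504.02532.

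\bibitem{Grohe} M.~Grohe. Local tree-width, excluded minors, and approximation algorithms. \emph{Combinatorica}, 23:613--632, 2003.

\bibitem{HW} J.~van den Heuvel and D.~R. Wood. Improper colourings inspired by Hadwiger's conjecture. 2017, arXiv:1704.06536.

\bibitem{Hick} R.~Hickingbotham. Induced minors, asymptotic dimension, and Baker's technique. 2025, arXiv:2508.06190.

\bibitem{ISW} F.~Illingworth, A.~Scott, and D.~R. Wood. Product structure of graphs with an excluded minor. arXiv:2104.06627.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. Quickly excluding a non-planar graph. 2020, arXiv:2010.12397.

\bibitem{LNW} C.-H. Liu, S.~Norin, and D.~R. Wood. Product structure and tree-decompositions. 2024, arXiv:2410.20333.

\bibitem{MSW} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B}, 122:428--437, 2017.

\bibitem{RS5} N.~Robertson and P.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

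\bibitem{RS13} N.~Robertson and P.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{RS16} N.~Robertson and P.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 89:43--76, 2003.

\bibitem{Thomas} R.~Thomas. A Menger-like property of tree-width: the finite case. \emph{J. Combin. Theory Ser. B}, 48:67--76, 1990.

\end{thebibliography}
\end{document}
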